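# Self-ordered vortex-antivortex lattices of arbitrary size in a polariton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under circularly symmetric pumping, a polariton condensate can order vortices and antivortices into a polygon, as has been observed with four and six vortices. We prove that the generalized Gross-Pitaevskii model has such states of arbitrary size. For every $m\ge3$, a weakly modulated annular pump sustains, without any trap, an exponentially stable ring of exactly $m$ vortex-antivortex pairs. For any $K$ and large enough $m$, such a pump sustains a stable checkerboard of $K$ concentric rings with $2mK$ vortices. For large $m$, almost every weak initial noise converges to the same lattice, up to a rotation. No restriction is placed on the interaction strengths or on the reservoir lifetime.

---

The arrangement of quantized vortices into regular patterns is one of the clearest signatures of a quantum fluid. Rotating superfluids and atomic condensates form lattices of vortices of one sign, which minimize the energy in the rotating frame [1]. Neutral patterns are more fragile, because vortices of opposite sign lower the energy by annihilating. Their survival calls for a mechanism other than thermal equilibrium.

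Exciton-polariton condensates offer such a mechanism [2]. Polaritons leak from the microcavity and are replenished from an optically pumped reservoir, so the steady state is selected by gain and loss. The pump profile controls both the gain and the potential felt by the condensate, and can be used to choose which mode condenses first [3].

Vortex-antivortex lattices have been produced with several pump spots, with masks and with arrays of optical traps, all of which impose the lattice geometry [4]. Manni *et al.* [5] found order under a pump that imposes no angular pattern. They observed four and six alternating vortices, reproduced the six-vortex state numerically, and noted that it did not depend on the initial noise. Later simulations found symmetry-broken gray rings in a trap [6] and stable vortex-dipole trains along an annular junction [7]. In conservative models, alternating polygons arise when a ring dark soliton mixes in quadrature with a petal mode [8]. The hexagons and octagons computed in a harmonic trap are unstable [8], octagons in cubic-quintic media are unstable in nearly their whole existence range [9], and hard-wall necklaces are metastable [10]. To our knowledge, it has not been shown that self-ordered lattices with arbitrarily many pairs can be attractors.

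In this letter we prove that they can, for single polygons and for lattices of many rings. We use the two-mode picture of Ref. [8] and a variational description of degenerate modes that goes back to laser physics [11]. The main new step shows that a weak radial modulation of the pump can bring the required modes to threshold ahead of all the infinitely many others.

The pump is a wide, nearly flat annulus,

$$P(r)=\frac{\gamma_c\gamma_R}{R_R}\left[1+\eta^3U(r/L)\right],\qquad \rho L<r<L, \tag{1}$$

with $P=0$ elsewhere. Here $L=\eta^{-1}\sqrt{2/\gamma_c}$, $\eta$ is small and $U$ is bounded. The profile is then smoothed over a short distance $\delta$. The condensate $\psi$ and the reservoir $n$ obey the equations of Refs. [5,12] on the whole plane. We take a parabolic dispersion, with $\hbar$ and twice the mass set to one:

$$i\partial_t\psi=\Big[-\nabla^2+g|\psi|^2+g_Rn+GP+\tfrac i2(R_Rn-\gamma_c)\Big]\psi, \tag{2}$$

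$$\partial_tn=P-(\gamma_R+R_R|\psi|^2)\,n. \tag{3}$$

The rates $\gamma_c,\gamma_R,R_R>0$ and the couplings $g,g_R,G\ge0$ are arbitrary. Distances between states $(\psi,n)$ are measured in the Sobolev space $H^2\times H^2$.

Let $K\ge1$ and $m$ be positive integers with

$$j_{m,1}>j_{0,K+1}, \tag{4}$$

where $j_{l,k}$ is the $k$th positive zero of the Bessel function $J_l$. This means $m\ge3$ for one ring, $m\ge5$ for two and $m\ge8$ for three. We prove that there is a smooth pump of the above form with the following properties.

**(i)** Equations (2) and (3) have a stationary state $(e^{-i\omega t}\psi_*,n_*)$ such that $\psi_*$ has exactly $2mK$ zeros in the plane. They lie inside the pumped annulus, $2m$ on each of $K$ concentric circles. Their charges $\pm1$ alternate along each circle and from one circle to the next. The state is invariant under rotation by $2\pi/m$ and under a reflection, so it carries no angular momentum.

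**(ii)** This lattice is exponentially stable, up to a rotation and a global phase. The same pump supports an unstable circularly symmetric condensate, and almost every state near it converges to the lattice.

**(iii)** If the integrals (5) below satisfy $2c^2<ad$, then almost every state near the uncondensed state $(0,P/\gamma_R)$ converges to the lattice. For each $K$, this inequality holds for all sufficiently large $m$.

"Almost every" refers to the complex amplitudes of the three modes above threshold. Once the rest of the initial state is fixed, their exceptional values have Lebesgue measure zero.

We begin with the geometry, measuring lengths in units of $L$, times in units of $L^2$ and $\psi$ in units of $1/L$. Let $\phi_s(r)e^{\pm il\theta}$, with $s=(l,k)$, be the Dirichlet modes of $\Omega=\{\rho<r<1\}$. Their eigenvalues are $\lambda_s$, and $\phi_s$ is real with $\int_\Omega\phi_s^2=1$. We single out $f=\phi_{0,K+1}$, which has $K$ nodal circles, and $h=\phi_{m,1}>0$.

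As $\rho\to0$, the two eigenvalues tend to $j_{0,K+1}^2$ and $j_{m,1}^2$. As $\rho\to1$, $\lambda_f-\lambda_h\to+\infty$. By (4) we can therefore fix $\rho$ so that $\lambda_f=\lambda_h=\lambda_*$. Define

$$a=\int_\Omega f^4,\qquad c=\int_\Omega f^2h^2,\qquad d=\int_\Omega h^4 . \tag{5}$$

The Cauchy-Schwarz inequality gives $c^2<ad$.

Since $m^2\le\lambda_*\le(K+1)^2\pi^2/(1-\rho)^2$, the annulus has width $O(1/m)$ at fixed $K$. When it is rescaled to width $\pi$, the centrifugal potential varies across it by $O(1/m)$. The two profiles thus tend to $\sin(K+1)x$ and $\sin x$, and $c^2/ad\to4/9<1/2$. This proves the last sentence of (iii).

In the variable $u=\ln r$, with primes denoting $d/du$, each mode solves $\phi''+Q\phi=0$. Here $Q=\lambda r^2-l^2$, and $|Q|\le\lambda$ because $\lambda>l^2$. Let $S^o$ and $S^i$ be the values of $\phi'^2$ at the outer and inner edges. Integrating $(\phi'^2+Q\phi^2)'=2\lambda r^2\phi^2$ gives

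$$S^o-S^i=\lambda/\pi,\qquad b\equiv\oint|\partial_n\phi|^2=2\pi\left(S^o+S^i/\rho\right)\ge2\lambda. \tag{6}$$

The same identity gives $\phi'^2\le S^o$ wherever $Q\ge0$. The bound extends to the inner region where $Q<0$, since $|\phi'|$ increases outward there. The analogous identity for $\sqrt r\,\phi$ shows that $S^o-S^i/\rho$ has the sign of $l^2-\frac14$. Together with (6), this yields $S^i_f>S^i_h$.

The selection of modes rests on the following fact. *Suppose that the real weights $w_s$ are nonnegative except possibly for $s=f,h$, that $\sum|w_s|b_s<\infty$, and that $\sum w_s\phi_s^2=0$. Then all the weights vanish.*

To prove it, let $y$ be the distance in $u$ from either edge, and write $Q=Q_0+Q_1y+\dots$. One has $Q_1=-2\lambda$ at the outer edge and $Q_1=2\lambda\rho^2$ at the inner edge. Taylor expansion and Sturm comparison give

$$\phi^2=S\left(y^2-\tfrac13Q_0y^4-\tfrac16Q_1y^5+O(y^6)\right),\qquad \phi^2\ge S\left(y^2-\tfrac13\bar Qy^4\right), \tag{7}$$

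where $\bar Q$ is the maximum of $Q$ on $[0,y]$. The inequality is trivial if $\bar Qy^2\ge3$. Otherwise it follows from $|\phi|\ge\sqrt{S/\bar Q}\,\sin(\sqrt{\bar Q}\,y)$, read as a hyperbolic sine when $\bar Q<0$.

Integrating $\sum w\phi^2=0$ gives $\sum w=0$. Since $\phi^2\le S^oy^2$ at both edges, dominated convergence gives $\sum wS^o=\sum wS^i=0$. Hence $\sum w\lambda=0$ by (6).

At the outer edge $\bar Q=Q_0$, so that $0\le(S^oy^2-\phi^2)/y^4\le S^oQ_0/3$. Fatou's lemma shows that $\sum|w|S^oQ_0$ is finite, and dominated convergence then gives $\sum wS^oQ_0=0$. The remainders

$$\mathcal R(y)=y^{-5}\left[\phi^2-S\left(y^2-\tfrac13Q_0y^4\right)\right]$$

therefore satisfy $\sum w\mathcal R=0$. They are nonnegative and tend to $\lambda S^o/3$ as $y\to0$. Only two weights can be negative, so Fatou's lemma gives $\sum w\lambda S^o\le0$, with absolute convergence.

At the inner edge, integrating the mode equation twice gives $|\phi^2-S^iy^2|\le\lambda S^oy^4/3$. This bound is now known to be summable, so $\sum wS^iQ_0=0$, and again $\sum w\mathcal R=0$. By (7), $\mathcal R\ge-2\lambda S^i/3$, which is also summable. Since $\mathcal R\to-\lambda\rho^2S^i/3$, Fatou's lemma gives $-\sum w\lambda S^i\le0$.

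Adding the two inequalities and using (6), we find $\sum w\lambda^2\le0$, and hence

$$\sum_sw_s(\lambda_s-\lambda_*)^2\le0. \tag{8}$$

Every term is nonnegative, so only modes with $\lambda_s=\lambda_*$ can carry weight. These are finitely many and have distinct $l$. Continued analytically to $r\to0$, their squares behave as $r^{\pm2l}$, or as $1$ or $\ln^2r$ for $l=0$. They are thus linearly independent, and all the weights vanish.

It follows that, for any $\beta>0$, there is a bounded radial function $U$ such that

$$\Gamma_s\equiv\int_\Omega U\phi_s^2-\beta b_s\quad\text{satisfies}\quad\Gamma_f=\Gamma_h=0,\qquad\sup_{s\ne f,h}\Gamma_s<0. \tag{9}$$

Indeed, consider the convex set $\mathcal C\subset L^1(\Omega)\times\mathbb R$ of pairs $(F,v)$ with $F=\sum p_s\phi_s^2$ and $v\ge\sum p_sb_s$, where $p$ is a probability distribution on the modes other than $f$ and $h$. Its subsets $v\le\text{const}$ are compact because $b_s\to\infty$. By the fact just proved, $\mathcal C$ misses the line through $(f^2,b_f)$ and $(h^2,b_h)$. Bounded $F$ implies bounded $v$ on that line, so compactness makes the distance between the two sets positive.

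The Hahn-Banach theorem gives a strictly separating functional $\int UF-\beta'v$. After a constant is added to $U$, it vanishes on the line and has a negative supremum on $\mathcal C$. Necessarily $\beta'\ge0$. If $\beta'=0$, we add a small multiple of $\int U_0F-v$, with $U_0$ bounded and chosen so that this vanishes on the line. Rescaling to $\beta'=\beta$ gives (9).

We now show that the $\Gamma_s$ govern the true growth rates. Put $\alpha=2(g_R+G\gamma_R)/R_R$ and $\sigma^2=-(\alpha+i)$, with $\mathrm{Re}\,\sigma>0$, and choose $\beta=\mathrm{Im}(1/\sigma)>0$. Linearization about the uncondensed state leaves a reservoir perturbation that simply decays. After a constant frequency shift, the condensate obeys $i\partial_t\psi=H\psi$ with $H=-\nabla^2+V$. Before smoothing, $V=(\alpha+i)\eta U$ in $\Omega$ and $V=\sigma^2/\eta^2$ outside. An eigenvalue $\Lambda$ has growth rate $\mathrm{Im}\,\Lambda$.

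High-frequency modes must be excluded uniformly in $\eta$. Let $\phi(u)e^{il\theta}$ be a normalized eigenfunction with $\mathrm{Im}\,\Lambda\ge-\eta$, and put $T=1+|\Lambda|$. We write $C$ for constants independent of $\eta$ and of the mode.

The imaginary part of $\langle\psi,H\psi\rangle=\Lambda$ shows that $|\mathrm{Im}\,\Lambda|\le C\eta$ and that the squared norm outside $\Omega$ is at most $C\eta^3$. The real part gives $\int|\nabla\psi|^2=\mathrm{Re}\,\Lambda-\alpha\,\mathrm{Im}\,\Lambda$, so $l^2\le CT$ and $\mathrm{Re}\,\Lambda\ge T-C$. On two fixed collars just outside $\Omega$ we have $|\phi''|\le C(T+\eta^{-2})|\phi|$. Interpolation then gives $\int|\phi'|^2\le C\eta^3(T+\eta^{-2})$ there.

The quantity $e=|\phi'|^2+(r^2\,\mathrm{Re}\,\Lambda-l^2)|\phi|^2$ obeys

$$e'=2r^2\,\mathrm{Re}\,\Lambda\,|\phi|^2+2r^2\,\mathrm{Re}\left[(V-i\,\mathrm{Im}\,\Lambda)\phi\bar\phi'\right].$$

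We integrate this against a cutoff that equals one on $\Omega$ and falls to zero across the collars. The preceding bounds give $T\le C(1+\eta^3T+\eta\sqrt T)$. Thus $\Lambda$ and $l$ are bounded, and only finitely many modes compete.

Outside $\Omega$ these modes are modified Bessel functions, $\mathcal I_l(qr)$ in the hole and $\mathcal K_l(qr)$ beyond the annulus, with $q^2=\sigma^2/\eta^2-\Lambda$ and $\mathrm{Re}\,q>0$. Matching imposes $\phi=-(\eta/\sigma)[1+O(\eta)]\,\partial_n\phi$ at both edges. For each $l$, the resulting analytic eigenvalue condition tends to the Dirichlet one, whose roots are simple. The eigenfunctions converge in $C^1(\bar\Omega)$, and Green's identity gives

$$\Lambda_s=\lambda_s+\eta\left[(\alpha+i)\int_\Omega U\phi_s^2-\frac{b_s}{\sigma}\right]+o(\eta),\qquad \mathrm{Im}\,\Lambda_s=\eta\Gamma_s+o(\eta). \tag{10}$$

Every mode other than $f$ and $he^{\pm im\theta}$ is therefore damped.

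These three modes can be tuned exactly. We add $\xi_1U_1+\xi_2U_2$ to $U$, with $U_1,U_2$ bounded and dual to $f^2,h^2$, and shift $\rho$ by $\eta\xi_3$. Since $d\lambda_s/d\rho=2\pi S_s^i/\rho$, the vector $\eta^{-1}\big(\mathrm{Im}\,\Lambda_f,\ \mathrm{Im}\,\Lambda_h,\ \mathrm{Re}(\Lambda_f-\Lambda_h)\big)$ converges locally uniformly to

$$\left(\xi_1,\ \xi_2,\ \alpha(\xi_1-\xi_2)+2\pi\rho^{-1}(S_f^i-S_h^i)\,\xi_3+\text{const}\right).$$

This affine map is invertible. We fix a ball about its zero, small enough that the other modes remain damped. By Brouwer's theorem, for small $\eta$ the exact vector takes every sufficiently small value on this ball.

The spectral gap also controls the time evolution. By local smoothing for the Schrödinger equation [13], the map from initial data in $L^2$ to the solution on a bounded region of space-time is compact into $L^2$. Duhamel's formula then has two consequences. First, $e^{-iH}$ differs from an operator of norm $e^{-1/\eta^2}$ by a compact operator, so the evolution decays exponentially on the spectral complement of the three modes. This holds also in $H^2$, the domain of $H$. Second, smoothing the pump changes $e^{-iH}$ by an operator whose norm vanishes as $\delta\to0$. The gap and the Brouwer argument thus survive smoothing.

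We turn to the nonlinear dynamics. Define

$$\kappa=\frac{\gamma_c}{2\gamma_R}(R_R-2ig_R)+ig,\qquad \mathrm{Re}\,\kappa>0,$$

and choose $\nu$ slightly larger than $c$, with $\nu<3c/2$. For small $\epsilon>0$, we tune the smoothed pump so that

$$-i\Lambda_f=\epsilon\kappa a-i\omega_0,\qquad-i\Lambda_h=\epsilon\kappa\nu-i\omega_0$$

for some real $\omega_0$. Along a sequence $\epsilon\to0$, these pumps converge to one for which the three modes are degenerate and exactly at threshold. The parameters are fixed in the order $\nu,\eta,\delta,\epsilon$.

The nonlinear terms of (2) and (3) are smooth on $H^2\times H^2$, so the center manifold theorem applies [14]. It provides a $C^4$ locally invariant graph over the three amplitudes, which respects the symmetries and depends continuously on the pump. Every small solution approaches a unique solution on this graph, its shadow, at a rate $e^{-\mu t}$ with $\mu$ independent of $\epsilon$. The shadow depends continuously on the initial state.

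Because the three modes share one frequency, the reservoir response is static to leading order for any $\gamma_R$:

$$n-P/\gamma_R\simeq-R_RP|\psi|^2/\gamma_R^2.$$

As $\eta\to0$, the cubic term in $\partial_t\psi$ therefore becomes $-\kappa|\psi|^2\psi$ on $\Omega$. In the frame rotating at $\omega_0$ we write, to leading order,

$$\psi=\sqrt\epsilon\left[Af+(B_+e^{im\theta}+B_-e^{-im\theta})h\right].$$

Projection onto the three modes gives, for $z=(A,B_+,B_-)$,

$$\frac{dz}{d(\epsilon t)}=-\kappa\,\frac{\partial E}{\partial\bar z}+o(1), \tag{11}$$

$$E=-aI-\nu N+\tfrac a2I^2+\tfrac d2N^2+\tfrac d4M^2+2cIN+cIM\cos\Theta. \tag{12}$$

Here $I=|A|^2$, $N=|B_+|^2+|B_-|^2$, $M=2|B_+B_-|\le N$ and $\Theta=\arg(\bar A^2B_+B_-)$. The remainder is as small as we wish in $C^1$ on bounded sets of $z$, once $\eta$, $\delta$ and $\epsilon$ are successively taken small.

The quartic part of $E$ is $\frac12\int|\psi|^4/\epsilon^2$, which is positive definite. Hence all small solutions on the manifold remain small and enter a fixed ball in $z$. Without the remainder, $E$ strictly decreases except at its critical points.

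These critical points can be listed. With $A=0$ there are the origin, the traveling waves ($M=0$, $N=\nu/d$) and the standing waves ($M=N=2\nu/3d$). With $N=0$ there is the symmetric condensate $I=1$. If $I,N>0$, the equations force $M>0$ and $\sin\Theta=0$, which leaves three cases:

$$\begin{aligned}
&M<N,\ \ \Theta=\pi:&& M=2cI/d,\quad dN=\nu-2cI;\\
&M=N,\ \ \Theta=0:&& \tfrac32dN=\nu-3cI;\\
&M=N,\ \ \Theta=\pi:&& N=N_*=\frac{\nu-c}{3d/2-c^2/a},\quad I=I_*=1-\frac{cN_*}{a}.
\end{aligned}\tag{13}$$

The third case is the lattice. Its Hessian in $(I,N)$ is $\begin{pmatrix}a&c\\c&3d/2\end{pmatrix}$, which is positive definite. The second derivative in $\Theta$ is $cI_*N_*$, and that in $|B_+|^2-|B_-|^2$ is $(cI_*-dN_*/2)/N_*$. Both are positive for $\nu$ near $c$, and the remaining mixed derivatives vanish by parity. The lattice is thus a nondegenerate minimum, up to rotation and phase. The symmetric condensate is a nondegenerate saddle, since the coefficients of $N$ there are $c-\nu<0$ and $3c-\nu>0$.

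The first two cases of (13) require $I<\nu/3c<1/2$. On the surface $I=1/2$,

$$E\ge-\frac{3a}8-\frac{(\nu-c/2)^2}{2d}.$$

This exceeds the value $-a/2$ of the symmetric condensate if $(2\nu-c)^2<ad$, which holds for $\nu$ near $c$. For $E_1$ slightly above $-a/2$, the region $\{I>1/2,\ E<E_1\}$ therefore traps trajectories, with or without the remainder. Its only critical points are the symmetric condensate and the lattice.

If $2c^2<ad$, we also require $2c\nu<ad$. In the first two cases of (13), the equation $\partial_IE=0$ would then give

$$a(1-I)\le\frac{2c}d(\nu-2cI)<a\left(1-\frac{2cI}\nu\right)\le a(1-I),$$

so these cases do not occur. At every critical point with $A=0$, the coefficient of $I$ is at most $-a+2c\nu/d<0$. These points are nondegenerate in $B_\pm$ as well, apart from symmetry directions. The origin has coefficient $-\nu$, the empty mode of a traveling wave has coefficient $+\nu$, and a standing wave has a quadratic maximum in $|B_+|^2-|B_-|^2$. The lattice is then the only local minimum of $E$.

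Each of these nondegenerate critical orbits is normally hyperbolic, with as many unstable directions as the Hessian has negative ones. This is clear for real $\kappa$. It remains true as $\mathrm{Im}\,\kappa$ is turned on, because the strict decrease of the quadratic part of $E$ prevents eigenvalues from reaching the imaginary axis.

A compact normally hyperbolic manifold persists under $C^1$-small perturbations, together with its local stable manifold, which contains every trajectory that stays nearby [15]. In the invariant subspace $B_+=B_-$, the lattice circle thus continues to an invariant circle, which must be a single orbit of the global phase. This is the stationary state of (i), with its stated symmetries. Its rotated copies form an exponentially attracting torus. The symmetric condensate continues in the same way in the subspace $N=0$.

The remainder in (11) creates no other long-time behavior. Surround each critical orbit by two nested neighborhoods. Choose the inner one so small that $E$ varies on it by less than the drop incurred in crossing to the outer boundary. For a small enough remainder, $E$ decreases at a definite rate outside the inner neighborhoods, so only finitely many crossings occur. Each trajectory therefore ends on the stable manifold of one continued orbit. In the trapping region, or everywhere if $2c^2<ad$, the points that miss the lattice form a set of Hausdorff dimension at most five in $\mathbb C^3$.

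To transfer this to Eqs. (2) and (3), let two initial states $x,x'$ differ only in the three amplitudes, and let $\zeta,\zeta'$ be their shadows. The nonlinearity has a small Lipschitz constant, so the cone in which the difference of amplitudes dominates is forward invariant. This gives

$$e^{-\mu't}\|x-x'\|\le C\left(e^{\mu't}\|\zeta-\zeta'\|+e^{-\mu t}\right),$$

with $\mu'/\mu$ as small as we wish. Optimizing over $t$ yields $\|x-x'\|\le C\|\zeta-\zeta'\|^{(\mu-\mu')/(\mu+\mu')}$. Once the exponent exceeds $5/6$, the exceptional amplitudes have dimension below six, and hence measure zero. This proves (ii) and (iii).

It remains to count the vortices. On $\Omega$, the limiting profile of $\psi_*/\sqrt\epsilon$ is

$$\Psi=\sqrt{I_*}\,f(r)+i\sqrt{2N_*}\,h(r)\cos m\theta. \tag{14}$$

Its interior zeros are the $2mK$ points where $f=0$ and $\cos m\theta=0$. The Jacobian there is proportional to $h\,\partial_rf\,\sin m\theta$, which is nonzero and alternates in sign in both directions. Fix thin bands around the nodal circles of $f$. In these bands the convergence to (14) is $C^1$, by elliptic regularity, so they contain exactly these zeros, slightly displaced. The symmetry group permutes the $2m$ zeros of each band transitively, which places them on one circle.

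Outside the bands, the exact threshold modes satisfy $|h_\eta|\le C|f_\eta|$, with $C$ independent of $\eta$ and $\nu$. Near an edge this follows from the matching condition, which makes both moduli comparable to $y+\eta$. In the hole and beyond the annulus, it follows from the boundedness of $\mathcal I_m/\mathcal I_0$ and $\mathcal K_m/\mathcal K_0$ on the relevant ranges of $qr$, where both ratios tend to one at large argument. We take $\nu$ so close to $c$ that $4C\sqrt{2N_*}<\sqrt{I_*}$. The radial mode then dominates, and no further zero appears in any fixed disk when $\epsilon$ is small.

Finally, no zeros enter from infinity. The stationary equation expresses $\psi_*$ as the convolution of $\mathcal K_0(qr)/2\pi$ with a compactly supported source and with $-g|\psi_*|^2\psi_*$, where $q$ is now evaluated at the actual frequency. Since $\sup|\psi_*|^2=O(\epsilon)$, a weighted contraction argument gives $|\psi_*|=O(\sqrt\epsilon\,e^{-r\,\mathrm{Re}\,q/2})$. At large $r$, the cubic source therefore contributes only $O(\epsilon^{3/2})|\mathcal K_0(qr)|$. The compact source, divided by $\sqrt\epsilon$, converges uniformly. It reproduces the far field of the two modes up to $o(1)|\mathcal K_0(qr)|$, so the radial mode dominates there too. This completes the proof of (i).

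The mechanism can be read from the last term of (12). The radial condensate scatters polaritons into the modes $+m$ and $-m$ in pairs, which equalizes their populations and locks their phase. The same effect stabilizes standing waves in parametrically driven systems [16], but here the drive is the condensate itself. The dark rings of $f$ then break into chains of vortices. Gain and loss select a single value of $m$, so the lattice does not inherit the other instabilities of the ring soliton.

The result has definite limits. It concerns a scalar condensate near threshold, with parabolic dispersion and no disorder, and the pump is an annulus rather than the spot and ring of Ref. [5]. The modulation $U$ comes from a separation argument, and we have not estimated how small $\eta$, $\delta$ and $\epsilon$ must be. Condition (4) covers the six-vortex state but excludes the four-vortex one. For small $m$ we have not evaluated the integrals (5), so there (i) and (ii) are proved while (iii) remains conditional.

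In this work we have shown that self-ordering of vortices and antivortices under a circularly symmetric pump is limited neither to a few pairs nor to a single ring. Stable lattices with $2mK$ vortices exist for unbounded $m$ and $K$, whatever the material constants. For large $m$, their independence of the initial noise is a theorem. A numerical search for explicit modulations satisfying (9) would be the natural next step toward observing them.

---

[1] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[2] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[3] L. Ge *et al.*, arXiv:1311.4847; Y. Sun *et al.*, arXiv:1602.03024. For adaptive pump selection of laser modes, see S. F. Liew *et al.*, arXiv:1412.8513.

[4] G. Tosi *et al.*, Nat. Commun. **3**, 1243 (2012); R. Hivet *et al.*, arXiv:1404.1186; S. Alyatkin *et al.*, arXiv:2207.01850.

[5] F. Manni, T. C. H. Liew, K. G. Lagoudakis, C. Ouellet-Plamondon, R. André, V. Savona, and B. Deveaud, arXiv:1302.2817.

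[6] A. S. Rodrigues *et al.*, arXiv:1308.6798.

[7] A. Muñoz Mateo, Y. G. Rubo, and L. A. Toikka, arXiv:1912.13105.

[8] S. Middelkamp, P. G. Kevrekidis, D. J. Frantzeskakis, R. Carretero-González, and P. Schmelcher, arXiv:1012.1840. See also T. Kapitula, P. G. Kevrekidis, and R. Carretero-González, Physica D **233**, 112 (2007).

[9] H. Dong, B. A. Malomed, and Z. Men, arXiv:2607.18858.

[10] M. M. Cawte, M. T. Reeves, and A. S. Bradley, arXiv:2009.03424.

[11] M. Brambilla *et al.*, Phys. Rev. A **43**, 5090 and 5114 (1991). For vortex arrays formed by locking nearly degenerate laser modes, see K. Otsuka and S.-C. Chu, arXiv:0807.1952.

[12] M. Wouters, I. Carusotto, and C. Ciuti, Phys. Rev. B **77**, 115340 (2008).

[13] P. Constantin and J.-C. Saut, J. Am. Math. Soc. **1**, 413 (1988). We use that the free Schrödinger evolution maps $L^2$ boundedly into $L^2_{\rm loc}(\mathbb R;H^{1/2}_{\rm loc})$. Compactness follows from the Aubin-Lions lemma and passes to $H$ by Duhamel's formula.

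[14] S.-N. Chow and K. Lu, Proc. R. Soc. Edinburgh A **108**, 303 (1988); X.-Y. Chen, J. K. Hale, and B. Tan, J. Differential Equations **139**, 283 (1997). The hypotheses are that the linear semigroup splits into a finite-dimensional neutral part and an exponentially decaying part, and that the remaining terms are smooth with a small Lipschitz constant. The latter is arranged by a symmetric cutoff outside a small ball.

[15] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, Berlin, 1977).

[16] H. Riecke, J. D. Crawford, and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988).
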